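\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathcal W}
\newcommand{\pp}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\title[A short proof of propagation of chaos for the VPFP equation]{A short proof of propagation of chaos for the Vlasov-Poisson-Fokker-Planck equation with a polynomial cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Choi and Salem on the convergence of $N$ particles, with noise in velocity and a Newtonian force cut off at distance $N^{-\delta}$, $\delta<1/d$, to the Vlasov-Poisson-Fokker-Planck equation in dimension $d\geq 2$. The proof uses two elementary lemmas, twice each. One is a deterministic Gronwall inequality. The other turns a bound on the mean of a subadditive function of independent variables into a bound on its tail. The resulting error estimate is slightly stronger than the original one.
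\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $N$ particles in $\R^d$, $d\geq2$, whose positions and velocities obey
\begin{equation}\label{eq:part}
\left\{\begin{array}{l}
dX^i_t=V^i_t\,dt,\\[1mm]
\displaystyle dV^i_t=\frac1N\sum_{j=1}^N F^N(X^i_t-X^j_t)\,dt+\sqrt{2\sigma}\,dB^i_t,
\end{array}\right.\qquad i=1,\dots,N,
\end{equation}
where $\sigma\geq0$ and $B^1,\dots,B^N$ are independent Brownian motions. The kernel $F^N$ is the Coulomb ($\xi=1$) or gravitational ($\xi=-1$) force $F$, cut off at a distance $r$:
\[
F(x)=\xi\frac{x}{|x|^d},\qquad F^N(x)=\xi\frac{x}{(|x|\vee r)^d},\qquad r:=N^{-\delta}.
\]
As $N\to\infty$, the particles should be described by the Vlasov-Poisson-Fokker-Planck (VPFP) equation
\begin{equation}\label{eq:VPFP}
\pa_tf_t+v\cdot\nabla_xf_t+(F*\rho_t)\cdot\nabla_vf_t=\sigma\Delta_vf_t,\qquad \rho_t=\int_{\R^d}f_t\,dv.
\end{equation}

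This limit was justified in dimension one in \cite{HS}, and for bounded forces in \cite{JW}. Without noise, forces less singular than $F$ were treated in \cite{HJ,BP}, and Lazarovici and Pickl \cite{LP} reached $F$ itself for $\delta<1/d$. Carrillo, Choi and Salem \cite{CCS} extended that result to $\sigma>0$, and their theorem is the subject of this note. Its estimates were later used in \cite{CJPW} to obtain convergence in relative entropy. For $d=3$ and more regular data, Huang, Liu and Pickl \cite{HLP} allowed $\delta$ slightly above $1/3$. There are now also results without cut-off, among them \cite{BJS} in dimension two and \cite{FW,JQWZ} for the repulsive force in dimension three. The setting of \cite{CCS} is different: it allows both signs and every dimension, and it assumes no differentiability of the solution.

As in \cite{LP,CCS}, we pass through the regularized equation
\begin{equation}\label{eq:reg}
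\pa_tf^N_t+v\cdot\nabla_xf^N_t+(F^N*\rho^N_t)\cdot\nabla_vf^N_t=\sigma\Delta_vf^N_t,\qquad \rho^N_t=\int_{\R^d}f^N_t\,dv,
\end{equation}
and through independent particles that share their initial data and their noise with \eqref{eq:part}, in the manner of \cite{Sz}:
\begin{equation}\label{eq:iid}
dY^i_t=W^i_t\,dt,\qquad dW^i_t=(F^N*\rho^N_t)(Y^i_t)\,dt+\sqrt{2\sigma}\,dB^i_t,\qquad (Y^i_0,W^i_0)=(X^i_0,V^i_0).
\end{equation}
The two empirical measures are
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{(X^i_t,V^i_t)},\qquad \nu^N_t=\frac1N\sum_{i=1}^N\delta_{(Y^i_t,W^i_t)}.
\]
We write $\pp_q$ for the probability measures on $\R^{2d}$ with a finite moment of order $q$, $\WW_p$ for the Wasserstein distance of order $p$, and $[N]=\{1,\dots,N\}$.

\begin{theorem}\label{thm:main}
Let $T>0$, $d\geq2$, $0<\delta<1/d$ and $q>1$. Let $f,f^N\in\mathcal C([0,T];\pp_q)$ be weak solutions of \eqref{eq:VPFP} and \eqref{eq:reg} with the same initial datum $f_0$, such that
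\begin{equation}\label{eq:hyp}
\int_0^T\|\rho_t\|_\infty\,dt\leq C_0\qquad\mbox{and}\qquad \sup_N\int_0^T\|\rho^N_t\|_\infty\,dt\leq C_0.
\end{equation}
Let the $(X^i_0,V^i_0)$ be independent with law $f_0$, and independent of the Brownian motions. If
\[
1\leq p<q\qquad\mbox{and}\qquad \gamma<\min\left\{\delta,\ \frac1{2(d\vee p)},\ \frac1p-\frac1q\right\},
\]
then for all $N\geq1$
\begin{equation}\label{eq:main}
\sup_{0\leq t\leq T}\PP\left(\WW_p(\mu^N_t,f_t)\geq N^{-\gamma}\right)\leq CN^{1-(1-p\gamma)q/p},
\end{equation}
where $C$ depends only on $d,\sigma,\delta,T,p,q,\gamma,C_0$ and the moment of order $q$ of $f_0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CCS}. That theorem assumes in addition that $q\geq2$ and that $f,f^N$ are bounded. For a rate $0\le\gamma<\delta\wedge\frac1{2(d\vee p)}$, for $\e\in(0,q-\frac p{1-p\gamma})$ and for large $N$, it gives
\begin{equation}\label{eq:CCS}
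\sup_{0\leq t\leq T}\PP\left(\WW_p(\mu^N_t,f_t)\geq CN^{-\gamma}\right)\leq CN^{-a_\e/p}+C_N,\qquad a_\e:=\frac{(1-p\gamma)(q-\e)}p-1,
\end{equation}
with an explicit $C_N>0$. An admissible $\e$ exists exactly when $\gamma<1/p-1/q$, and then $p<q$. The right-hand side of \eqref{eq:main} is $CN^{-a_0}$, and $a_0>a_\e\geq a_\e/p>0$. So for large $N$ we obtain \eqref{eq:CCS} with $C=1$ and without $C_N$. This includes the range $q/2\leq p<q$, which the statement in \cite{CCS} allows but the concentration inequality quoted there does not cover.
\end{remark}

The proof bounds each of the three distances in the chain $f_t$, $f^N_t$, $\nu^N_t$, $\mu^N_t$.
\begin{itemize}
\item \emph{From $f_t$ to $f^N_t$} (Proposition \ref{prop:cut}). The noise cancels when two trajectories are subtracted. Their difference is therefore bounded uniformly over the probability space, although the trajectories themselves are not. Working with this supremum replaces the weighted $L^p$ estimates of \cite[Propositions 3.1 and 3.2]{CCS} by one application of a pointwise inequality.

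\item \emph{From $\nu^N_t$ to $\mu^N_t$} (Proposition \ref{prop:part}). We use a single good event, defined by time integrals along the independent particles. Its probability is estimated from a variance and Lemma \ref{lem:tail}, and on it the argument is deterministic. This replaces the law of large numbers in high moments and the Gronwall estimate for the expectation of a truncated functional, which \cite[Lemmas 2.2 and 3.2]{CCS} import from \cite{LP}. No discretization of time is needed.

\item \emph{From $f^N_t$ to $\nu^N_t$} (Proposition \ref{prop:samp}). We apply Lemma \ref{lem:tail} again, this time to the transport cost. From Fournier and Guillin \cite{FG} we then need only the bound on the mean, and not the considerably harder concentration theorem.
\end{itemize}
The only other result we quote is the superposition principle, which identifies weak solutions with laws of processes.

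Several ingredients are borrowed. The chain of three distances, the majorant $\ell^N$ below and the unequal weights on positions and velocities in Lemma \ref{lem:gron} come from \cite{LP}, which builds on \cite{BP}. A uniform comparison of characteristics is made for $\sigma=0$ in \cite[Proposition 9.1]{LP}. Inequality \eqref{eq:lip} is \cite[Lemma 3.1]{CCS}, for which we give a shorter proof, and a continuation argument in time also appears in \cite{HLP}. Lemma \ref{lem:tail} is a variant of the principle behind Hoffmann-J{\o}rgensen's inequality \cite{Ho}. Subadditivity of transport costs is a standard tool in random matching \cite{BB}, and other deviation bounds for $\WW_p$ under low moments are in \cite{DM}. What this note adds is the reduction of the whole proof to Lemmas \ref{lem:tail} and \ref{lem:gron}.

Section \ref{sec:pre} collects the kernel estimates, the two quoted results and the tail lemma. Section \ref{sec:proof} proves Theorem \ref{thm:main}. The Gronwall inequality is in the appendix.

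\section{Preliminaries}\label{sec:pre}

From now on the hypotheses of Theorem \ref{thm:main} hold and $N\geq2$. Constants $C$ may change from line to line and do not depend on $N$ or $t$. Set
\[
\ell^N(x):=(|x|\vee r)^{-d}.
\]

\begin{lemma}\label{lem:ker}
For all $x,y\in\R^d$,
\begin{equation}\label{eq:lip}
|F^N(x)-F^N(y)|\leq(d+1)|x-y|\left(\ell^N(x)+\ell^N(y)\right).
\end{equation}
If $|x-y|\leq2r$, then $\ell^N(x)\leq3^d\ell^N(y)$.
\end{lemma}

\begin{proof}
Put $a=|x|\vee r$ and $b=|y|\vee r$, so that $|a-b|\leq|x-y|$. For \eqref{eq:lip} we may assume $a\leq b$, and then
\[
\left|\frac x{a^d}-\frac y{b^d}\right|\leq\frac{|x-y|}{b^d}+a\left(\frac1{a^d}-\frac1{b^d}\right)\leq\frac{|x-y|+d(b-a)}{a^d}\leq(d+1)\frac{|x-y|}{a^d}.
\]
The second claim follows from $b\leq a+2r\leq3a$.
\end{proof}

Let $\omega_d$ be the area of the unit sphere, and define
\[
\Lambda_t:=1+\omega_d(1+\ln N)\left(\|\rho_t\|_\infty+\|\rho^N_t\|_\infty\right).
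\]
We have $\ell^N\leq1$ outside the unit ball, and $\int_{|x|\leq1}\ell^N\,dx=\omega_d(1/d+\delta\ln N)$. Together with \eqref{eq:hyp}, this gives
\begin{equation}\label{eq:Lambda}
\ell^N*\rho_t\leq\Lambda_t,\qquad \ell^N*\rho^N_t\leq\Lambda_t,\qquad \int_0^T\Lambda_t\,dt\leq C\ln N.
\end{equation}
Moreover $|F|$, $|F^N|$ and $|F-F^N|$ are at most $|x|^{1-d}$, and $F-F^N$ vanishes for $|x|\geq r$. Hence
\begin{equation}\label{eq:force}
|F*\rho_t|\leq1+\omega_d\|\rho_t\|_\infty,\qquad |F^N*\rho^N_t|\leq1+\omega_d\|\rho^N_t\|_\infty,\qquad |(F-F^N)*\rho_t|\leq\omega_dr\|\rho_t\|_\infty.
\end{equation}
These bounds hold at every point of $\R^d$, for almost every $t$.

We next state the two quoted results. The first is the superposition principle \cite[Theorem 2.5]{Tr}, with the martingale problem written as a stochastic equation.

\begin{proposition}\label{prop:sup}
Let $G:[0,T]\times\R^d\to\R^d$ be Borel, with $|G_t(x)|\leq c(t)$ for some $c\in L^1(0,T)$. Let $g\in\mathcal C([0,T];\pp_1)$ be a weak solution of $\pa_tg+v\cdot\nabla_xg+G\cdot\nabla_vg=\sigma\Delta_vg$. Then some filtered probability space carries a Brownian motion $B$ and a continuous adapted process $(Y,W)$ such that
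\[
dY_t=W_t\,dt,\qquad dW_t=G_t(Y_t)\,dt+\sqrt{2\sigma}\,dB_t,
\]
and $(Y_t,W_t)$ has law $g_t$ for every $t\in[0,T]$.
\end{proposition}

By \eqref{eq:hyp} and \eqref{eq:force}, this applies to $f$ and to $f^N$. For fixed $N$ the field $F^N*\rho^N_t$ is bounded and Lipschitz, uniformly in $t$. So the equation in \eqref{eq:iid} has a unique strong solution, and uniqueness in law holds. It follows that the processes $(Y^i,W^i)$ are independent, with law $f^N_t$ at time $t$. By \eqref{eq:force} we also have $|W^i_t|\leq|W^i_0|+T+\omega_dC_0+\sqrt{2\sigma}|B^i_t|$. Integrating once more to bound $Y^i_t$, we find
\begin{equation}\label{eq:mom}
M:=\sup_N\sup_{0\leq t\leq T}\int_{\R^{2d}}|z|^q\,f^N_t(dz)<\infty,
\end{equation}
with a bound depending only on $d,\sigma,T,q,C_0$ and the moment of order $q$ of $f_0$.

The second result is \cite[Theorem 1]{FG} in dimension $2d$. The strict inequality on $\theta$ absorbs the logarithm and the exceptional values of $q$ in the original statement.

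\begin{proposition}\label{prop:FG}
Let $1\leq p<q$ and $0<\theta<\min\{\frac12,\frac p{2d},1-\frac pq\}$. Let $Z^1,Z^2,\dots$ be independent with a common law $g\in\pp_q$ such that $\int|z|^q\,g(dz)\leq M$. Then, for all $k\geq1$,
\[
\E\,\WW_p^p\Big(\frac1k\sum_{i=1}^k\delta_{Z^i},g\Big)\leq C(d,p,q,\theta,M)\,k^{-\theta}.
\]
\end{proposition}

Both tail estimates of Section \ref{sec:proof} will come from the following lemma.

\begin{lemma}\label{lem:tail}
For all $\eta,\beta>0$ there is a constant $A=A(\eta,\beta)$ with the following property. Let $s>0$, and let $S(I)\geq0$ be random variables, indexed by the nonempty sets $I\subset[N]$, such that
\begin{enumerate}
\item[(a)] $S(I\cup J)\leq S(I)+S(J)$ whenever $I$ and $J$ are disjoint;
\item[(b)] $S(I_1),\dots,S(I_k)$ are independent whenever $I_1,\dots,I_k$ are pairwise disjoint;
\item[(c)] $\E\,S(I)\leq N^{-\eta}s$ for every $I$.
\end{enumerate}
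Then
\[
\PP\big(S([N])>As\big)\leq AN^{-\beta}+\sum_{i=1}^N\PP\big(S(\{i\})>s\big).
\]
\end{lemma}

\begin{proof}
Let $K=\lceil N^{\eta/3}\rceil$, $L=\lceil3/\eta\rceil$ and $m=\lceil3(\beta+1)/\eta\rceil$, so that $K^L\geq N$. For $k=0,\dots,L$, cut $[N]$ into consecutive blocks of length $K^{L-k}$, the last one possibly shorter. Call these the blocks of generation $k$. Generation $0$ is $[N]$ itself, and generation $L$ consists of the singletons. Each block of generation $k<L$ is the disjoint union of at most $K$ blocks of generation $k+1$, its children.

Call a block $I$ heavy if $S(I)>s/K$. By (c) and Markov's inequality, this has probability at most $KN^{-\eta}$. By (b), a given block has $m$ or more heavy children with probability at most
\[
K^m(KN^{-\eta})^m\leq\big(4N^{-\eta/3}\big)^m\leq4^mN^{-\beta-1}.
\]
At most $LN$ blocks have children. Thus, outside an event of probability $4^mLN^{-\beta}$ or less, every block has fewer than $m$ heavy children.

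In that case let $S_k$ be the largest value of $S$ in generation $k$. The children of a block that are not heavy contribute at most $s$ in total, so (a) gives $S_k\leq s+(m-1)S_{k+1}$. If also $S_L\leq s$, then $S_k\leq m^{L-k}s$ by downward induction, and in particular $S([N])\leq m^Ls$. We take $A=m^L\vee4^mL$.
\end{proof}

\section{Propagation of chaos: Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin by removing the cut-off at the level of the equations.

\begin{proposition}\label{prop:cut}
For all $t\in[0,T]$ we have $\WW_\infty(f^N_t,f_t)\leq Cr\,e^{C\sqrt{\ln N}}$.
\end{proposition}

\begin{proof}
Let $(\bar Y,\bar W)$ be the process that Proposition \ref{prop:sup} associates with $f$. On the same space $\Omega$, let $(Y,W)$ solve the equation in \eqref{eq:iid} with the same initial value and the same Brownian motion as $(\bar Y,\bar W)$. After a null set is discarded, we have for all $t$ and everywhere on $\Omega$
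\[
Y_t-\bar Y_t=\int_0^t(W_u-\bar W_u)\,du,\qquad W_t-\bar W_t=\int_0^t\left(F^N*\rho^N_u(Y_u)-F*\rho_u(\bar Y_u)\right)du.
\]
By \eqref{eq:force}, the last integrand is bounded by a deterministic integrable function. Therefore
\[
D_x(t):=\sup_\Omega|Y_t-\bar Y_t|\qquad\mbox{and}\qquad D_v(t):=\sup_\Omega|W_t-\bar W_t|
\]
are finite and continuous, and $D_x(t)\leq\int_0^tD_v$.

Let $\E'$ denote expectation with respect to an independent copy $(Y',\bar Y')$ of $(Y,\bar Y)$. By \eqref{eq:lip} and \eqref{eq:Lambda},
\begin{align*}
\left|F^N*\rho^N_t(Y_t)-F^N*\rho_t(\bar Y_t)\right|
&\leq\E'\left|F^N(Y_t-Y'_t)-F^N(\bar Y_t-\bar Y'_t)\right|\\
&\leq2(d+1)D_x(t)\left(\ell^N*\rho^N_t(Y_t)+\ell^N*\rho_t(\bar Y_t)\right)\\
&\leq4(d+1)\Lambda_tD_x(t).
\end{align*}
Adding the last bound in \eqref{eq:force} and integrating, we obtain
\[
D_v(t)\leq\omega_dC_0r+4(d+1)\int_0^t\Lambda_uD_x(u)\,du.
\]
Lemma \ref{lem:gron} and \eqref{eq:Lambda} give $D_x+D_v\leq Cr\,e^{C\sqrt{\ln N}}$. This proves the claim, since $(Y_t,W_t)$ and $(\bar Y_t,\bar W_t)$ have laws $f^N_t$ and $f_t$.
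\end{proof}

Next we compare the interacting particles with the independent ones.

\begin{proposition}\label{prop:part}
For every $\beta>0$ there is a constant $C_\beta$ such that, for $N$ large enough,
\[
\PP\Big(\max_{i\in[N]}\sup_{0\leq t\leq T}\left(|X^i_t-Y^i_t|+|V^i_t-W^i_t|\right)>r\Big)\leq C_\beta N^{-\beta}.
\]
\end{proposition}

\begin{proof}
Put $n:=Nr^d=N^{1-d\delta}$. This is a positive power of $N$ because $\delta<1/d$.

\smallskip
$\bullet$ \textbf{Step A (The good event).} We treat the force and its majorant together, through the function $h:=(r^{-1}F^N,\ell^N)$ with values in $\R^{d+1}$. Both $r^{-1}|F^N|$ and $\ell^N$ are at most $r^{-1}(|x|\vee r)^{1-d}$. Since $d\geq2$, it follows that
\[
|h|\leq2r^{-d}\qquad\mbox{and}\qquad|h|^2\leq2r^{-d}\ell^N.
\]
Define
\[
\zeta^{ij}_t:=\frac1N\left(h(Y^i_t-Y^j_t)-h*\rho^N_t(Y^i_t)\right),\qquad \Gamma^i_t:=\Big|\sum_{j=1}^N\zeta^{ij}_t\Big|,
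\]
and note that $|\zeta^{ij}_t|\leq4/n$.

Fix $i$ and condition on the path $Y^i$. The processes $\zeta^{i1},\dots,\zeta^{iN}$ are then independent, and $\zeta^{ii}$ is deterministic. For $j\neq i$ the variable $\zeta^{ij}_t$ is centered, and by \eqref{eq:Lambda} its second moment is at most $2\Lambda_t/(Nn)$. So the variables
\[
S(I):=\int_0^T\Big|\sum_{j\in I}\zeta^{ij}_t\Big|\,dt
\]
satisfy (a) and (b) of Lemma \ref{lem:tail} under the conditional law. By the Cauchy-Schwarz inequality and $\Lambda_t\geq1$,
\[
\E\left[S(I)\,|\,Y^i\right]\leq\int_0^T\Big(\frac4n+\sqrt{\frac{2\Lambda_t}n}\,\Big)dt\leq Cn^{-1/2}\ln N.
\]
Take $s=n^{-1/4}$ and $\eta=(1-d\delta)/8$, so that $N^{-\eta}s=n^{-3/8}$. For large $N$, condition (c) holds and $S(\{j\})\leq4T/n\leq s$ for all $j$. Apply Lemma \ref{lem:tail} with $\beta+1$ in place of $\beta$, average over $Y^i$, and sum over $i$. This shows that, with $A=A(\eta,\beta+1)$, the event
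\begin{equation}\label{eq:good}
\max_{i\in[N]}\int_0^T\Gamma^i_t\,dt\leq An^{-1/4}
\end{equation}
has probability at least $1-AN^{-\beta}$.

\smallskip
$\bullet$ \textbf{Step B (Pathwise estimate).} Fix an outcome for which \eqref{eq:good} holds, and now set
\[
D_x(t):=\max_i|X^i_t-Y^i_t|,\qquad D_v(t):=\max_i|V^i_t-W^i_t|.
\]
These functions are continuous and vanish at $t=0$, and $D_x(t)\leq\int_0^tD_v$. Let $\tau$ be the largest time in $[0,T]$ such that $D_x\leq r$ on $[0,\tau]$.

For $t\leq\tau$, the vectors $X^i_t-X^j_t$ and $Y^i_t-Y^j_t$ differ by at most $2D_x(t)\leq2r$, so both parts of Lemma \ref{lem:ker} apply. With $\kappa=2(d+1)(3^d+1)$,
\begin{align*}
\Big|\frac1N\sum_{j=1}^NF^N(X^i_t-X^j_t)-F^N*\rho^N_t(Y^i_t)\Big|
&\leq\kappa D_x(t)\,\frac1N\sum_{j=1}^N\ell^N(Y^i_t-Y^j_t)+r\Gamma^i_t\\
&\leq\kappa D_x(t)\left(\Lambda_t+\Gamma^i_t\right)+r\Gamma^i_t\\
&\leq\kappa\Lambda_tD_x(t)+(\kappa+1)r\Gamma^i_t.
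\end{align*}
The first line uses the force component of $h$, the second uses its last component, and the third uses $D_x(t)\leq r$.

The noise cancels in $V^i-W^i$. Integrating in time, using \eqref{eq:good}, and then taking the maximum over $i$, we find
\[
D_v(t)\leq(\kappa+1)Arn^{-1/4}+\kappa\int_0^t\Lambda_uD_x(u)\,du,\qquad t\leq\tau.
\]
By Lemma \ref{lem:gron} and \eqref{eq:Lambda},
\[
D_x+D_v\leq(\kappa+1)Arn^{-1/4}e^{C\sqrt{\ln N}}\qquad\mbox{on }[0,\tau].
\]
Since $e^{C\sqrt{\ln N}}$ grows more slowly than any positive power of $N$, the right-hand side is less than $r$ once $N$ exceeds a deterministic threshold. By continuity this forces $\tau=T$, and the proposition follows.
\end{proof}

It remains to estimate the sampling error.

\begin{proposition}\label{prop:samp}
For $p$ and $\gamma$ as in Theorem \ref{thm:main} and $N$ large enough,
\[
\sup_{0\leq t\leq T}\PP\Big(\WW_p(\nu^N_t,f^N_t)>\frac12N^{-\gamma}\Big)\leq CN^{1-(1-p\gamma)q/p}.
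\]
\end{proposition}

\begin{proof}
Fix $t$, write $Z^i=(Y^i_t,W^i_t)$, and set
\[
S(I):=|I|\,\WW_p^p\Big(\frac1{|I|}\sum_{i\in I}\delta_{Z^i},f^N_t\Big).
\]
This is the optimal cost of transporting $\sum_{i\in I}\delta_{Z^i}$ to $|I|f^N_t$. Transport plans can be added, so (a) of Lemma \ref{lem:tail} holds. Condition (b) holds because the $Z^i$ are independent.

The assumption on $\gamma$ lets us choose an exponent $\theta>p\gamma$ that is admissible in Proposition \ref{prop:FG}. By \eqref{eq:mom}, we then have $\E\,S(I)\leq C|I|^{1-\theta}\leq CN^{1-\theta}$. Take
\[
\eta=\frac{\theta-p\gamma}2,\qquad\beta=\frac{(1-p\gamma)q}p,\qquad s=\frac{N^{1-p\gamma}}{2^pA(\eta,\beta)}.
\]
Since $N^{-\eta}s$ is a constant multiple of $N^{1-\theta+\eta}$, condition (c) holds for large $N$, uniformly in $t$.

Finally, $S(\{i\})=\int|Z^i-z|^p\,f^N_t(dz)$, so Jensen's inequality gives $\E\,S(\{i\})^{q/p}\leq2^qM$. By Lemma \ref{lem:tail} and Markov's inequality,
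\[
\PP\Big(\WW_p(\nu^N_t,f^N_t)>\frac12N^{-\gamma}\Big)=\PP\big(S([N])>As\big)\leq AN^{-\beta}+2^qMNs^{-q/p}\leq CN^{1-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By enlarging $C$, we may assume that $N$ is large. Fix $t$ and let $\beta=(1-p\gamma)q/p$. Pairing the particles of \eqref{eq:part} and \eqref{eq:iid} that have the same label, Proposition \ref{prop:part} gives $\WW_p(\mu^N_t,\nu^N_t)\leq r$ outside an event of probability at most $CN^{-\beta}$. Together with Propositions \ref{prop:samp} and \ref{prop:cut}, this shows that
\begin{align*}
\WW_p(\mu^N_t,f_t)&\leq\WW_p(\mu^N_t,\nu^N_t)+\WW_p(\nu^N_t,f^N_t)+\WW_\infty(f^N_t,f_t)\\
&\leq N^{-\delta}+\frac12N^{-\gamma}+CN^{-\delta}e^{C\sqrt{\ln N}}
\end{align*}
outside an event of probability at most $CN^{1-\beta}$. As $\gamma<\delta$, the last line is less than $N^{-\gamma}$ for large $N$. No constant depends on $t$, so \eqref{eq:main} follows.
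\end{proof}

\appendix
\section{A Gronwall type inequality}

The second-order structure of the dynamics enters through the square root in the following bound.

\begin{lemma}\label{lem:gron}
Let $0\leq\tau\leq T$ and $b\geq0$, and let $a\in L^1(0,T)$ be nonnegative. Suppose that $D_x,D_v\geq0$ are continuous on $[0,\tau]$ and satisfy there
\[
D_x(t)\leq\int_0^tD_v(u)\,du,\qquad D_v(t)\leq b+\int_0^ta(u)D_x(u)\,du.
\]
Then $D_x+D_v\leq b\exp\big((T+1)\sqrt{1+\|a\|_{L^1}}\big)$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt{1+\|a\|_{L^1}}\geq1$ and $H=\lambda D_x+D_v$. Then $H(t)\leq b+\int_0^t(\lambda+a(u)/\lambda)H(u)\,du$. The usual Gronwall lemma gives $H\leq b\exp(\lambda T+\|a\|_{L^1}/\lambda)\leq b\,e^{(T+1)\lambda}$.
\end{proof}

\end{document}
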